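\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\mathbf 1}}

\begin{document}

\title[Explicit loss of integrability for advection-diffusion]
{Explicit examples of loss of integrability \\ for advection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchini, Colombo, Crippa and Spinolo proved that solutions of $\partial_t u+\div(bu)=\Delta u$ can lose all integrability beyond $L^1$ when $b\in L^r_tL^q_x$ and $2/r+d/q>1$. We give a short proof in which the velocity field and the solution are both explicit. One velocity field works for all such exponents and for all nonzero nonnegative data in $C^\infty_c$. A second formula recovers their examples in $L^\infty_tL^d_x$, in all dimensions at once.
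\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note concerns the Cauchy problem
\begin{equation}\label{e:PDE}
\partial_t u+\div(bu)=\Delta u \quad\text{in $[0,1)\times\R^d$,} \qquad u(0,\cdot)=u_0\,,
\end{equation}
in any dimension $d\geq1$, for a velocity field $b\in L^r([0,1);L^q(\R^d))$. If $2/r+d/q\leq 1$, with $r<\infty$ and $q\geq2$, the energy method bounds $u$ in $L^2(\R^d)$ uniformly in time; see~\cite{lady} and~\cite[\S2]{BCCS}.

\medskip

Bianchini, Colombo, Crippa and Spinolo~\cite{BCCS} showed that this threshold is optimal. Their main result \cite[Theorem~4.1]{BCCS} provides, for each pair of exponents with
\begin{equation}\label{e:super}
\frac2r+\frac dq>1\,,\qquad 1\leq r,q\leq\infty\,,
\end{equation}
a smooth solution that fails to be equi-integrable as $t\uparrow1$. They also exhibit blow-up in $L^2(\R^d)$ at the endpoint $(r,q)=(\infty,d)$ \cite[Theorems~5.1 and~5.3]{BCCS}. Related counterexamples for porous medium diffusion can be found in~\cite{KZ}, and for divergence-free fields in~\cite{AD}.

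The proof of the main result in~\cite{BCCS} starts from the backward heat kernel $G$, which concentrates at time $1$ and solves~\eqref{e:PDE} with the nonintegrable field $2\nabla G/G$. This field is cut off outside a shrinking ball, and the datum is cut off as well. The solution is then no longer explicit, and most of the work goes into showing that it stays close to $G$ in $L^1$.

\medskip

In~\S\ref{s:product} we keep the kernel $G$, but replace the cut-offs by the choice
\begin{equation}\label{e:formula}
b=\frac{2\nabla G}{1+G}\,,\qquad u=(1+G)\,w\,,
\end{equation}
where $w$ solves the heat equation. This is an exact solution, so there is no error to estimate, and the constant in the denominator makes $b$ decay. The proof consists of the product rule, the inequality $G/(1+G)\leq G^\varepsilon$, and a change of variables. It needs no existence, regularity or stability theory for~\eqref{e:PDE}.

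The identity behind~\eqref{e:formula} is classical. It is Schr\"odinger's factorization of a density into a forward and a backward solution of the heat equation~\cite{schr}, or equivalently Doob's $h$-transform~\cite{doob}. For $d=1$, the field $-b(1-t,x)$ is the $N$-wave solution of the viscous Burgers equation~\cite[\S4.5]{whitham}. Our contribution is the observation that this transform, with the factor $1+G$, covers the entire range~\eqref{e:super}. We are not aware of an earlier use of it for this purpose.

\medskip

In~\S\ref{s:endpoint} we treat the endpoint. As in~\cite[\S5]{BCCS}, which was in turn inspired by~\cite{mooney}, we prescribe a positive solution concentrating at the parabolic scale and obtain $b$ by dividing the flux by the density. Instead of matching power expansions of a profile at infinity and gluing them to an inner piece, we use a superposition of heat kernels.

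\medskip

Throughout, we write
$$
\tau=1-t\,,\qquad y=\frac{x}{\sqrt\tau}\,,\qquad
\Gamma_s(x)=\frac{e^{-|x|^2/(4s)}}{(4\pi s)^{d/2}}\,,\qquad G(t,x)=\Gamma_\tau(x)\,,
$$
so that $\partial_tG=-\Delta G$ and $2\nabla G=-xG/\tau$. Constants denoted by $C$ or $c$ are positive and independent of $t$ and $x$.

\section{First example: a product of two heat flows}\label{s:product}

The following statement contains \cite[Theorem~4.1]{BCCS}, where the velocity field depends on $(r,q)$ and one particular datum is considered.

\begin{thm}\label{t:main}
The velocity field $b=2\nabla G/(1+G)\in C^\infty([0,1)\times\R^d)$ belongs to $L^r([0,1);L^q(\R^d))$ for all $r$ and $q$ as in~\eqref{e:super}. For every nonzero nonnegative $u_0\in C^\infty_c(\R^d)$, problem~\eqref{e:PDE} has a nonnegative solution $u\in C^\infty([0,1)\times\R^d)$ such that
\begin{equation}\label{e:conc}
\liminf_{t\to1^-}\int_{\{|x|\leq\sqrt{1-t}\}}u(t,x)\,dx>0\,.
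\end{equation}
In particular, the family $\{u(t,\cdot)\}_{0\leq t<1}$ is not equi-integrable, and
\begin{equation}\label{e:Lp}
\lim_{t\to1^-}\|u(t,\cdot)\|_{L^p(\R^d)}=\infty\qquad\text{for every $1<p\leq\infty$.}
\end{equation}
\end{thm}

\begin{proof}
\noindent{\bf Step 1: The solution.}
Let $w_0=u_0/(1+G(0,\cdot))\in C^\infty_c(\R^d)$, and let $w(t,\cdot)=\Gamma_t*w_0$ be its heat flow. Then $w$ is smooth and nonnegative on $[0,1]\times\R^d$, and $w(1,0)>0$. Set $u=(1+G)w$, so that $u(0,\cdot)=u_0$ and $bu=2w\nabla G$. Since $\partial_tw=\Delta w$ and $\partial_tG=-\Delta G$, the product rule gives
$$
\partial_tu-\Delta u=-2w\Delta G-2\nabla w\cdot\nabla G=-\div(bu)\,.
$$

\medskip

\noindent{\bf Step 2: The norm of $b$.}
Given $r$ and $q$ as in~\eqref{e:super}, fix $\varepsilon\in(0,1)$ with $2/r+d/q>1+d\varepsilon$. From $G/(1+G)\leq\min\{1,G\}\leq G^\varepsilon$ we get
$$
|b(t,x)|\leq\frac{|x|}{\tau}\,G^\varepsilon\leq\tau^{-\frac{1+d\varepsilon}2}\,|y|\,e^{-\varepsilon|y|^2/4}\,.
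$$
Changing variables from $x$ to $y$, we find
\begin{equation}\label{e:bnorm}
\|b(t,\cdot)\|_{L^q(\R^d)}\leq C\,\tau^{\frac12\left(\frac dq-1-d\varepsilon\right)}\,.
\end{equation}
The exponent is greater than $-1/r$, so the right-hand side is in $L^r(0,1)$. The cases $q=\infty$ and $r=\infty$ are included.

\medskip

\noindent{\bf Step 3: Concentration.}
Let $E_t=\{|x|\leq\sqrt\tau\}$. Since $u\geq Gw$ and $w$ is continuous at $(1,0)$, as $t\uparrow1$ we have
$$
\int_{E_t}u\,dx\geq\int_{\{|y|\leq1\}}\Gamma_1(y)\,w(t,\sqrt\tau\,y)\,dy
\;\longrightarrow\; w(1,0)\int_{\{|y|\leq1\}}\Gamma_1(y)\,dy>0\,.
$$
This is~\eqref{e:conc}. Because $|E_t|\to0$, it rules out equi-integrability, and H\"older's inequality $\int_{E_t}u\,dx\leq|E_t|^{1-1/p}\|u(t,\cdot)\|_{L^p(\R^d)}$ yields~\eqref{e:Lp}.
\end{proof}

\begin{rem}\label{r:unique}
The formula $u=w+Gw$ identifies the limit: as $t\uparrow 1$,
$$
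u(t,\cdot)\rightharpoonup w(1,\cdot)+w(1,0)\,\delta_0
$$
in the sense of measures. It also shows that $u\in C^1([0,T];H^1(\R^d))$ for every $T<1$. As $b$ is bounded on $[0,T]\times\R^d$, the energy estimate recalled in~\cite[\S1]{BCCS} implies that $u$ is the only solution with $u\in L^2([0,T];H^1(\R^d))$ and $\partial_tu\in L^2([0,T];H^{-1}(\R^d))$.
\end{rem}

\begin{rem}\label{r:compact}
The field constructed in~\cite{BCCS} is compactly supported in space, although their theorem does not require this. Compact support can be obtained by using a sum in place of the product. Let $\Phi(y)=e^{-1/(1-|y|^2)}$ for $|y|<1$ and $\Phi(y)=0$ otherwise. The function $\rho=\tau^{-d/2}\Phi(y)$ satisfies $\partial_t\rho=\div(x\rho/(2\tau))$. Let $h$ be the heat flow of a nonnegative function in $C^\infty_c(\R^d)$ that is positive on $\{|x|\leq2\}$, so that $h\geq c$ on $[0,1]\times\{|x|\leq2\}$. Then
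$$
u=h+\rho\,,\qquad b=\frac{\nabla\rho-x\rho/(2\tau)}{u}\qquad(b=0\text{ for $|y|\geq1$})
$$
are smooth for $t<1$ and solve~\eqref{e:PDE} with $u_0\in C^\infty_c(\R^d)$. For every $\varepsilon\in(0,1)$ we have $|\nabla\Phi|+\Phi\leq C\Phi^{1-\varepsilon}$, and $u\geq c^\varepsilon\rho^{1-\varepsilon}$ for $|y|<1$. Hence $|b|\leq C\tau^{-(1+d\varepsilon)/2}\ind_{\{|y|<1\}}$, which gives~\eqref{e:bnorm}. Finally, \eqref{e:conc} holds because $\int_{E_t}u\,dx\geq\int_{\R^d}\Phi\,dy$. The uniqueness statement of Remark~\ref{r:unique} applies unchanged.
\end{rem}

\section{Second example: a superposition of Gaussians}\label{s:endpoint}

We turn to the endpoint $(r,q)=(\infty,d)$, which the factor $\tau^{-d\varepsilon/2}$ in~\eqref{e:bnorm} excludes. This factor arises because the concentrating Gaussian is much taller than the background. To remove it, we let the Gaussian shed its mass slowly into the background, which then grows at the same rate near the origin.

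The next statement contains \cite[Theorems~5.1 and~5.3]{BCCS}. We write $d'=d/(d-1)$, with $d'=\infty$ if $d=1$.

\begin{thm}\label{t:endpoint}
For every $d\geq1$ there are a velocity field $b\in L^\infty([0,1);L^d(\R^d))$ and a positive solution $u\in L^2([0,1);L^{d'}(\R^d))$ of~\eqref{e:PDE}, both smooth on $[0,1)\times\R^d$, such that $u_0$ is a Schwartz function and
$$
\lim_{t\to1^-}u(t,0)=\lim_{t\to1^-}\|u(t,\cdot)\|_{L^2(\R^d)}
=\lim_{t\to1^-}\|u(t,\cdot)\|_{L^{d'}(\R^d)}=\infty\,.
$$
If $d=1$, then also $u\in L^2([0,1);L^2(\R))$.
\end{thm}

\begin{proof}
\noindent{\bf Step 1: The solution.}
Fix $0<\delta<1/4$ and set
$$
\rho=\tau^\delta\,\Gamma_\tau\,,\qquad
h=\int_\tau^3\delta\sigma^{\delta-1}\,\Gamma_{2\sigma-\tau}\,d\sigma\,,\qquad
u=\rho+h\,,\qquad b=\frac{2\nabla\rho}{u}\,.
$$
For $t<1$ these functions are smooth, $u$ is positive, and $u(t,\cdot)$ is a Schwartz function. Since $\partial_t=-\partial_\tau$ and $\partial_s\Gamma_s=\Delta\Gamma_s$, we have
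$$
\partial_t\rho=-\Delta\rho-\delta\tau^{\delta-1}\Gamma_\tau\,,\qquad
\partial_th=\Delta h+\delta\tau^{\delta-1}\Gamma_\tau\,.
$$
Adding the two identities gives $\partial_tu=\Delta u-2\Delta\rho=\Delta u-\div(bu)$.

\medskip

\noindent{\bf Step 2: The norm of $b$.}
In the integral defining $h$ we keep only the range $2\tau\leq\sigma\leq3\tau$, where $3\tau\leq2\sigma-\tau\leq5\tau$. This gives
$$
u\geq(3^\delta-2^\delta)\,\tau^\delta(20\pi\tau)^{-d/2}e^{-|y|^2/12}\,,
$$
whereas $2|\nabla\rho|=\tau^{\delta-1/2}(4\pi\tau)^{-d/2}|y|\,e^{-|y|^2/4}$. Therefore
$$
|b(t,x)|\leq C\tau^{-1/2}\,|y|\,e^{-|y|^2/6}\,,
$$
and the $L^d(\R^d)$ norm of the right-hand side is finite and independent of $t$.

\medskip

\noindent{\bf Step 3: The norms of $u$.}
For $1\leq p\leq\infty$ we have $\|\Gamma_s\|_{L^p(\R^d)}=c\,s^{-\kappa}$, where $\kappa=\frac d2(1-\frac1p)$. Suppose that $\kappa>\delta$. Using $u\geq\rho$ for the lower bound, and Minkowski's inequality with $2\sigma-\tau\geq\sigma$ for the upper bound, we obtain
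\begin{equation}\label{e:rate}
c\,\tau^{\delta-\kappa}\leq\|u(t,\cdot)\|_{L^p(\R^d)}
\leq c\,\tau^{\delta-\kappa}+c\int_\tau^\infty\delta\sigma^{\delta-1-\kappa}\,d\sigma
=C\tau^{\delta-\kappa}\,.
\end{equation}
For $p=2$ and $p=d'$ we have $\kappa=d/4$ and $\kappa=1/2$ respectively. Both exceed $\delta$, so both norms diverge as $t\uparrow1$, and so does $u(t,0)\geq(4\pi)^{-d/2}\tau^{\delta-d/2}$. The upper bound in~\eqref{e:rate} is square integrable in time whenever $\kappa\leq1/2$. This covers $p=d'$, and also $p=2$ if $d=1$.
\end{proof}

\begin{rem}
By Step~2, this field also lies in all the spaces given by~\eqref{e:super}. Moreover, for any prescribed $p>1$, choosing $\delta<\min\{\frac14,\frac d2(1-\frac1p)\}$ in~\eqref{e:rate} produces blow-up in $L^p(\R^d)$. Thus a velocity field in $L^\infty([0,1);L^d(\R^d))$ does not guarantee a uniform $L^p$ bound for any $p>1$.
\end{rem}

\end{document}
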